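\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\BU}{{\mathcal B}{\rm U}}
\newcommand{\BSO}{{\mathcal B}{\rm SO}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Rational Homotopy of Spaces of Almost Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q60, 53C28, 55P62}

\begin{document}

\begin{abstract}
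We determine the minimal model of every component of the space of almost complex structures on a closed manifold. Granja and Milivojevi\'c did this in dimension six when $b_1=0$ and $c_1c_2\neq c_3$; we remove both hypotheses and the restriction on the dimension. We obtain a closed formula for the ranks of the homotopy groups, a complete invariant of the rational homotopy type, and a necessary and sufficient condition for formality. On a six-manifold, a component is formal if and only if it is rationally the product of a complex projective space with Eilenberg--Mac~Lane spaces, and we characterize this by an explicit condition on cup products. The condition always holds when $b_1=0$. In general, the components over a single six-manifold can have infinitely many rational homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Up to homotopy, the almost complex structures on an oriented $2n$-manifold $M$ are the sections of its twistor bundle, with fiber ${\rm SO}(2n)/{\rm U}(n)$. Once one such structure $J$ is known to exist, it is natural to ask for the homotopy type of the component $J(M)$ which contains it. For the six-sphere this was studied by Ferlengez, Granja and Milivojevi\'c~\cite{FGM21}. Granja and Milivojevi\'c~\cite[Section~4]{GM22} then proved that if $M$ is a closed six-manifold with $b_1=0$ and $\int_M c_1c_2-c_3\neq0$, then $J(M)$ has the rational homotopy type of
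\[
K(\Q,3)^{b_2}\times K(\Q,4)^{b_3}\times K(\Q,5)^{b_2}\times K(\Q,7),
\]
and in particular is formal. Here we treat all components, on all closed manifolds of dimension $2n\geq4$.

Our first main result (Theorem~\ref{general}) describes the minimal model of $J(M)$ in terms of an algebra $R$, explicitly presented from the ring $H^*(M;\Q)$ and the Chern classes. Together with the ranks of the homotopy groups, $R$ determines the rational homotopy type, and $J(M)$ is formal exactly when $R$ is a complete intersection. The ranks are read off from the algebra
\begin{equation}\label{D}
D=H^*(M;\Q)[u]\big/\big(u^m+c_2u^{m-1}+\cdots+c_{2m},\ \ c_1u^{m'}+c_3u^{m'-1}+\cdots+c_{2m'+1}\big),
\end{equation}
where $u$ has degree four, $m=\lfloor n/2\rfloor$ and $m'=\lfloor (n-1)/2\rfloor$. Namely, for all $k\geq1$,
\begin{equation}\label{ranks}
\rank\pi_k(J(M))=\dim D^{2n-2+k}+\dim D^{4n-5-k}.
\end{equation}
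In particular $\pi_k$ and $\pi_{2n-3-k}$ have the same rank for $1\leq k\leq 2n-4$. In dimension six, $D$ is the quotient of $H^*(M;\Q)$ by $c_1c_2-c_3$, which accounts for the role of this Chern number in~\cite{GM22}.

For six-manifolds we write out the differential of the minimal model (Theorem~\ref{six}), and our second main result (Theorem~\ref{formal}) identifies all the formal components. Each is rationally the product of Eilenberg--Mac~Lane spaces with $\CP^\ell$, where $\ell\in\{0,1,2,3\}$ is determined by the Chern classes. Formality holds whenever $b_1=0$, and whenever $b_1\leq3$ and $c_1c_2\neq c_3$. Neither bound on $b_1$ can be raised. On the six-torus the formal components are exactly those with $c_1^3\neq0$, so the component of the standard complex structure is not formal. A six-manifold with $b_1=0$ has components of at most four rational homotopy types, whereas Example~\ref{infinite} gives a six-manifold with infinitely many.

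We start from the method of Thom~\cite{T57}, Sullivan~\cite{S77} and Haefliger~\cite{H82} for modelling spaces of sections, which is suggested as an alternative approach in~\cite{GM22}. M{\o}ller and Raussen~\cite{MR85} studied the rational classification of components of spaces of maps into $\CP^n$, and Corollary~\ref{b1zero} is a twisted counterpart of product decompositions found there. A model of the same shape as that of Theorem~\ref{six}, for sections of a projectivized jet bundle, was given by Aumonier~\cite[Theorem~6.5]{A23}. The fundamental group in dimension six is covered by work of Crabb and Sutherland~\cite{CS84}. The link between formality and regular sequences is classical for homogeneous spaces~\cite{GHV}, and was developed by F\'elix and Halperin~\cite{FH82}. Thus the existence of a Sullivan model is standard, and our contribution is its analysis: the formula~\eqref{ranks}, the classification of the formal components in dimension six, and the consequences above.

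\subsection*{Notation and conventions}
Manifolds are closed, connected, and oriented by the given almost complex structure. Cohomology and characteristic classes are rational. We write $A=H^*(M)$ and $b_i=\dim A^i$, and denote the Pontryagin and Euler classes by $p_i$ and $\mathsf e$. The rank of a finitely generated nilpotent group is its Hirsch length.

Algebras are graded-commutative over $\Q$, connected and finitely generated, and $\Lambda$ denotes a free one. We write $|a|$ for the degree of $a$. If $S$ is an algebra, the \emph{coordinates} of an element of $A\otimes S$ are its coefficients in $S$ with respect to a homogeneous basis of $A$. Their span does not depend on the basis. We omit tensor signs between elements, and extend $\int_M$ to a map $A\otimes S\to S$.

\section{Preliminaries}

In this section we collect what we need about Koszul algebras and mapping spaces. The algebraic statements are in the spirit of~\cite{FH82}. We prove them because our algebras have generators of degree one and relations of odd degree.

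\subsection{Koszul algebras}
Let $S$ be a free algebra with augmentation ideal $\m$, and let $f_1,\dots,f_s\in S$ be homogeneous elements, possibly zero, of specified degrees at least two. Their \emph{Koszul algebra} is
\[
\K(S;f)=\big(S\otimes\Lambda(z_1,\dots,z_s),\ \dd S=0,\ \dd z_i=f_i\big),\qquad |z_i|=|f_i|-1.
\]
Word length in the $z_i$ gives its cohomology a second grading $H_0\oplus H_1\oplus\cdots$, with $H_0=S/I$ for $I=(f_1,\dots,f_s)$.

The presentation $R=S/I$ is \emph{minimal} if $I\subset\m^2$ and the $f_i$ give a basis of $I/\m I$. In this case $\K(S;f)$ is a minimal Sullivan algebra, which we denote by $\K(R)$. It depends only on $R$. Indeed, given a second minimal presentation, lift the identity of $R$ to $\phi\colon S\to S'$, write $\phi(f_i)=\sum_j f'_jg_{ji}$, and set $\phi(z_i)=\sum_jz'_jg_{ji}$. This is an isomorphism on indecomposables and hence an isomorphism. We will twice use the following observation:
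\begin{equation}\label{linear}
\text{no $z_i$ occurs in the linear part of a cocycle of $\K(R)$.}
\end{equation}
To see this, note that if $\sum z_ig_i$ is the part of a cocycle of length one in the $z_i$, then $\sum f_ig_i=0$, so all $g_i$ lie in $\m$.

\begin{Lemma}\label{reduce}
Let $R=S/(f_1,\dots,f_s)$ be a presentation as above, not necessarily minimal. Let $W$ have a basis $w_i$ with $|w_i|=|f_i|$, and define $\lambda\colon W\to\m/\m^2$ by $w_i\mapsto [f_i]$. Then the minimal model of $\K(S;f)$ is $\K(R)\otimes(\Lambda N,0)$ for some finite-dimensional graded vector space~$N$. It has $\dim(\coker\lambda)^k+\dim(\ker\lambda)^{k+1}$ generators of degree $k$.
\end{Lemma}

\begin{proof}
After a linear change of the $f_i$, we may assume that $f_1,\dots,f_p$ are part of a free generating set of $S$ and that the others lie in $\m^2$. The subalgebra generated by the $z_i$ and $f_i$ with $i\leq p$ is contractible. Dividing by the ideal these elements generate is a quasi-isomorphism, as one sees by filtering by word length in the remaining $z_i$. The quotient is the Koszul algebra of a presentation of $R$ with decomposable relations, and it has the stated number of generators.

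Among these relations choose a minimal generating set $\{f_i\}$ of the ideal. Any other relation is of the form $f_j=\sum_if_ig_{ij}$, and we replace $z_j$ by the cocycle $z_j-\sum_iz_ig_{ij}$. These cocycles span~$N$.
\end{proof}

\begin{Lemma}\label{invariant}
If $\K(R)\cong\K(R')$, then $R\cong R'$.
\end{Lemma}

\begin{proof}
By~\eqref{linear}, the image of the cocycles in the indecomposables of $\K(R)$ is exactly $\m/\m^2$, and likewise for $R'$. The composite $S\to\K(R)\cong\K(R')\to R'$, whose last map kills the $z_i'$, is therefore onto on indecomposables. It vanishes on $I$, which consists of coboundaries. So $R$ surjects onto $R'$. By symmetry the two have the same dimension in each degree, and the surjection is an isomorphism.
\end{proof}

We call $R$ a \emph{complete intersection} if the relations $f_1,\dots,f_s$ of a minimal presentation have even degrees and each $f_j$ is a non-zero-divisor in $S/(f_1,\dots,f_{j-1})$. We allow $s=0$. The next proof applies to any minimal presentation, so the choice is immaterial.

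\begin{Proposition}\label{ci}
The algebra $\K(R)$ is formal if and only if $R$ is a complete intersection.
\end{Proposition}

\begin{proof}
Put $\K_j=\K(S;f_1,\dots,f_j)$ and $\K=\K_s$. If $|f_j|$ is even, then $\K_j=\K_{j-1}\oplus z_j\K_{j-1}$, and we have exact sequences
\begin{equation}\label{les}
H_i(\K_{j-1})\xrightarrow{f_j}H_i(\K_{j-1})\to H_i(\K_j)\to H_{i-1}(\K_{j-1})\xrightarrow{f_j}H_{i-1}(\K_{j-1}).
\end{equation}
For a complete intersection, induction gives $H_{>0}(\K)=0$. Then $\K\to R$ is a quasi-isomorphism and $\K$ is formal.

Conversely, let $\psi\colon\K\to H(\K)$ be a morphism inducing the identity, and let $\zeta_i$ be a cocycle representing $\psi(z_i)$. By~\eqref{linear}, the morphism $\phi$ which fixes $S$ and sends $z_i$ to $z_i-\zeta_i$ is an automorphism of $\K$. The quasi-isomorphism $\psi\phi$ kills every $z_i$, so $H_{>0}(\K)=0$.

Order the relations so that those of odd degree are $f_1,\dots,f_p$. Suppose $j>p$ and $H_{>0}(\K_j)=0$. By~\eqref{les}, multiplication by $f_j$ is injective on $H_0(\K_{j-1})$ and surjective on $H_{>0}(\K_{j-1})$. As $f_j$ has positive degree, the latter group vanishes. By descending induction $H_{>0}(\K_p)=0$, and it remains to prove that $p=0$.

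Otherwise, let $\delta$ be the largest of $|f_1|,\dots,|f_p|$. These relations are decomposable, so they lie in the subalgebra $S'$ on the generators $v$ of $S$ with $|v|<\delta$. The algebra $\K_p$ is the tensor product of $\K'=\K(S';f_1,\dots,f_p)$ with the free algebra on the other generators of $S$, so $H_{>0}(\K')=0$. Give $z_i$ weight $|f_i|$ and $v$ weight $|v|$, and take Euler characteristics in each weight. We find that the Hilbert series $h(t)$ of $S'/(f_1,\dots,f_p)$ satisfies
\[
h(t)\prod_{|v|\text{ even}}\big(1-t^{|v|}\big)=\prod_{|v|\text{ odd}}\big(1+t^{|v|}\big)\Big/\prod_{i=1}^p\big(1+t^{|f_i|}\big).
\]
The left side is a polynomial, since $S'/(f_1,\dots,f_p)$ is a finitely generated module over the polynomial ring on the even $v$. The right side has a pole at $t=\exp(\pi\sqrt{-1}/\delta)$, since every $|v|$ is less than $\delta$. This is a contradiction.
\end{proof}

\subsection{Mapping spaces}
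Nilpotent spaces of finite type are classified rationally by their minimal models, and the number of generators in degree $k$ is the rank of $\pi_k$~\cite{BG76,S77}. We also use the following standard facts.
\begin{enumerate}
\item[(a)] If $B$ is simply connected of finite type, each component of $\Map(M,B)$ is nilpotent of finite type, and its rationalization is the corresponding component of $\Map(M,B_\Q)$. For a based map $X\to Y$ of connected nilpotent spaces of finite type, the base component of the homotopy fiber is nilpotent of finite type, and its rationalization is the base component of the homotopy fiber of $X_\Q\to Y_\Q$. See~\cite[Chapter~II]{HMR} and~\cite[Chapters~4 and~6]{MP12}.
\item[(b)] The component of $\Map(M,K(\Q,q))$ given by $c\in A^q$ is $\prod_aK(\Q,q-|a|)$, where $a$ runs over a homogeneous basis of $A^{<q}$. The fundamental classes $x_a$ of the factors can be chosen so that evaluation pulls the fundamental class of $K(\Q,q)$ back to $c+\sum_a a\,x_a$. See~\cite{T57} and~\cite[Section~1]{H82}.
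\item[(c)] If $X$ has Sullivan model $(S,0)$ and $X\to\prod_i K(\Q,|f_i|)$ classifies elements $f_i\in S$ of degrees at least two, then the homotopy fiber has Sullivan model $\K(S;f)$. See~\cite[Section~15]{FHT}.
\end{enumerate}

\section{The space of almost complex structures in arbitrary dimension}

In this section $M$ is an almost complex manifold of dimension $2n\geq4$. We first define the algebra~$R$. Let $S$ be the free algebra on generators $x_{i,a}$ of degree $2i-|a|$, where $1\leq i\leq n$ and $a$ runs over a homogeneous basis of $A^{<2i}$. Set
\[
C_i=c_i+\sum_aa\,x_{i,a}\in A\otimes S,\qquad C(t)=t^n+\sum_{i=1}^nC_it^{n-i},\qquad c(t)=t^n+\sum_{i=1}^nc_it^{n-i}.
\]
Then $R$ is the quotient of $S$ by the coordinates of $C_n-c_n$ and of the coefficients of
\begin{equation}\label{relations}
C(t)C(-t)-c(t)c(-t).
\end{equation}
These relations express that the Euler and Pontryagin classes stay fixed in a family of almost complex structures. The constant coefficient $C_n^2-c_n^2$ of~\eqref{relations} may be omitted.

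\begin{Theorem}\label{general}
Let $M$ be a closed almost complex manifold of dimension $2n\geq4$. Then $J(M)$ is nilpotent of finite type, and the following hold.
\begin{enumerate}
\item[$(i)$] The minimal model of $J(M)$ is $\K(R)\otimes(\Lambda N,0)$ for a finite-dimensional graded vector space~$N$.
\item[$(ii)$] The ranks of the homotopy groups are given by~\eqref{ranks}. Thus $\dim N^k$ is the right side of~\eqref{ranks} minus the number of generators of $\K(R)$ in degree $k$.
\item[$(iii)$] The space $J(M)$ is formal if and only if $R$ is a complete intersection.
\item[$(iv)$] Two components, over the same or different manifolds, are rationally homotopy equivalent if and only if their graded algebras $R\otimes\Lambda N$ are isomorphic.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(i)$ The twistor bundle is pulled back from $\BU(n)\to\BSO(2n)$. So $J(M)$ is a component of the fiber of the fibration $X\to Y$, where $X\subset\Map(M,\BU(n))$ and $Y\subset\Map(M,\BSO(2n))$ are the components classifying $(TM,J)$ and $TM$. By~(a), it is nilpotent of finite type, and $J(M)_\Q$ is the base component of the homotopy fiber of $X_\Q\to Y_\Q$.

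The two classifying spaces are rationally products of Eilenberg--Mac~Lane spaces, with fundamental classes $c_1,\dots,c_n$ and $p_1,\dots,p_{n-1},\mathsf e$ respectively. By~(b), $X_\Q$ and $Y_\Q$ are also such products. We have $H^*(X)=S$, with $C_i={\rm ev}^*c_i$, and $H^*(Y)=\Lambda W$, where $W$ has as a basis the positive degree coordinates of ${\rm ev}^*\mathsf e$ and the ${\rm ev}^*p_j$. Over $\BU(n)$ we have $\mathsf e=c_n$, and $p_j$ is up to sign the coefficient of $t^{2n-2j}$ in $c(t)c(-t)$. Hence the induced map $\rho\colon W\to S$ takes this basis to the defining relations of $R$, up to sign.

Write $Y_\Q=Y_1\times Y_2$, where $Y_1$ is the product of the factors $K(\Q,1)$ and $Y_2$ is simply connected. The base component $X'$ of the homotopy fiber of $X_\Q\to Y_1$ is the covering of $X_\Q$ associated with the kernel of $\pi_1(X_\Q)\to\pi_1(Y_1)$. It is a product of Eilenberg--Mac~Lane spaces with cohomology $S'=S/(\rho(W^1))$. The homotopy fiber of $X'\to Y_2$ is connected, so it is $J(M)_\Q$. By~(c), it is modelled by the Koszul algebra of the images in $S'$ of a basis of $W^{\geq2}$. These present $R$, and Lemma~\ref{reduce} gives~$(i)$.

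$(ii)$ Let $L_k$ be the transpose of the linear part of $\rho$ in degree $k\geq1$. By Lemma~\ref{reduce},
\begin{equation}\label{kercoker}
\rank\pi_k(J(M))=\dim\ker L_k+\dim\coker L_{k+1}.
\end{equation}
A linear functional on the generators of $S$ of degree $k$ is the same as a polynomial $\alpha(t)=\sum_{i=1}^n\alpha_it^{n-i}$ with $\alpha_i\in A^{2i-k}$. Linearizing the relations, we see that
\[
L_k\colon\ \bigoplus_{i=1}^nA^{2i-k}\to A^{2n-k}\oplus\bigoplus_{j=1}^{n-1}A^{4j-k}
\]
sends $\alpha$ to $\alpha_n$ together with the coefficients of $t^{2n-2j}$ in $\alpha(t)c(-t)+\alpha(-t)c(t)$. The kernel and cokernel do not change if we restrict to $\alpha_n=0$ and discard the first summand of the target.

Let $F(u)$ and $G(u)$ be the two polynomials in~\eqref{D}, in that order, and put
\[
\alpha^{\rm ev}=\sum_{i=1}^{m'}\alpha_{2i}u^{m'-i},\qquad \alpha^{\rm odd}=\sum_{i=1}^{m}\alpha_{2i-1}u^{m-i},\qquad u=t^2.
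\]
For $n$ even we have $c=F+tG$ and $\alpha=u\alpha^{\rm ev}+t\alpha^{\rm odd}$. For $n$ odd we have $c=tF+G$ and $\alpha=t\alpha^{\rm ev}+u\alpha^{\rm odd}$. In both cases
\[
\alpha(t)c(-t)+\alpha(-t)c(t)=(-1)^n\,2u\big(\alpha^{\rm ev}F-\alpha^{\rm odd}G\big).
\]
We are thus considering the map $(\alpha^{\rm ev},\alpha^{\rm odd})\mapsto\alpha^{\rm ev}F-\alpha^{\rm odd}G$. Its target consists of the elements of $A[u]$ of total degree $4n-4-k$ whose degree in $u$ is less than $n-1=m+m'$. Let $B=A[u]/(F)$. Since $F$ is monic of degree $m$, the map $\alpha^{\rm ev}\mapsto\alpha^{\rm ev}F$ is injective with cokernel $B^{4n-4-k}$, and the space of all $\alpha^{\rm odd}$ is identified with $B^{4m-2-k}$. So $L_k$ has the same kernel and cokernel as
\[
B^{4m-2-k}\xrightarrow{\ G\ }B^{4n-4-k}.
\]
The cokernel is $D^{4n-4-k}$.

To find the kernel, observe that the functional $\sum_{i<m}a_iu^i\mapsto\int_Ma_{m-1}$ makes $B$ a Poincar\'e duality algebra of formal dimension $2n+4m-4$. Indeed, an element with leading term $a_iu^i$ pairs with $a'u^{m-1-i}$ to give $\int_Ma_ia'$. The annihilator of $G$ is the orthogonal complement of the ideal $GB$, so its part of degree $4m-2-k$ is dual to $D^{2n-2+k}$. Substituting in~\eqref{kercoker} gives~\eqref{ranks}.

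$(iii)$, $(iv)$ The model in~$(i)$ is $\K(R\otimes\Lambda N)$, and $R\otimes\Lambda N$ is a complete intersection if and only if $R$ is. Apply Proposition~\ref{ci} and Lemma~\ref{invariant}.
\end{proof}

\begin{Remark}
The rational homotopy type of $J(M)$ therefore depends only on the ring $H^*(M)$ and the Chern classes, even if $M$ is neither nilpotent nor formal. The proof identifies $R$ with the image of $H^*(X)\to H^*(J(M))$. This is the subalgebra generated by the coordinates of the Chern classes of the tautological complex bundle over $M\times J(M)$.
\end{Remark}

\begin{Example}\label{CE}
Let $M=S^3\times S^{2n-3}$ with $n\geq4$, so that all rational Chern classes vanish. The relations give $C_n=0$ and express each $C_{2j}$ with $2j<n$ as a decomposable polynomial in the $C_i$ with $i$ odd. What remains is a presentation of $R$ on the coordinates of the $C_i$ with $i<n$ odd, with decomposable relations coming from the $p_j$ with $n\leq 2j\leq 2n-2$.

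Let $i\geq3$ be the largest odd integer below $n$, and let $a$ generate $H^3(M)$. The relation coming from $p_i$ has quadratic part $\pm C_i^2$, whose coordinate along $a$ is $\pm2x_{i,1}x_{i,a}$. Thus the ideal $I\subset\m^2$ of relations contains an element of odd degree outside $\m^3$, and hence outside $\m I$. It follows that no component $J(M)$ is formal.
\end{Example}

\section{The minimal model on six-manifolds}

From now on $\dim M=6$. In this section we make the model of Theorem~\ref{general} explicit. For $\gamma\in A^2$, define
\[
q_0(\gamma)=1,\qquad q_1(\gamma)=2\gamma,\qquad q_2(\gamma)=\tfrac12\big(3\gamma^2-p_1\big),\qquad q_3(\gamma)=\tfrac12\big(\gamma^3-p_1\gamma\big)-\mathsf e.
\]
If $\Psi(\xi)=\frac1{16}(\xi^4-2p_1\xi^2-8\mathsf e\,\xi)$, then expanding and using $A^8=0$ gives
\begin{equation}\label{taylor}
\Psi(\gamma+2\xi)=\sum_{i=0}^3q_i(\gamma)\,\xi^{4-i}.
\end{equation}
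We abbreviate $q_i(c_1)$ to $q_i$, so that
\[
q_1=2c_1,\qquad q_2=c_1^2+c_2,\qquad q_3=c_1c_2-c_3.
\]
These are the Chern classes of the positive spinor bundle, cf.~\cite[Section~3]{GM22}. Define $\ell\in\{0,1,2,3\}$ by requiring that \emph{$q_{3-\ell}$ be the last nonzero class among $q_0,q_1,q_2,q_3$}. The case treated in~\cite{GM22} is $b_1=\ell=0$.

Let $a_1,\dots,a_b$ be a basis of $A^1$, where $b=b_1$. In the rest of the paper $S=\Lambda(x,y_1,\dots,y_b)$, with $|x|=2$ and $|y_i|=1$, and we put
\[
\theta=\sum_ia_iy_i,\qquad P=\sum_{i=0}^3q_i\,(x+\theta)^{4-i}\in A\otimes S.
\]
The parts $P_j\in A^j\otimes S^{8-j}$ of $P$ are
\begin{equation}\label{parts}
\begin{gathered}
P_0=x^4,\qquad P_1=4x^3\theta,\qquad P_2=q_1x^3+6x^2\theta^2,\qquad P_3=3q_1x^2\theta+4x\theta^3,\\
P_4=q_2x^2+3q_1x\theta^2+\theta^4,\qquad P_5=2q_2x\theta+q_1\theta^3,\qquad P_6=q_3x+q_2\theta^2.
\end{gathered}
\end{equation}
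Let $I\subset S$ be the ideal generated by the coordinates of $P$.

\begin{Theorem}\label{six}
Let $M$ be a closed almost complex six-manifold. Then $R=S/I$, and $J(M)$ has the Sullivan model
\[
\Big(\Lambda(x,y_1,\dots,y_b,z_h),\quad \dd x=\dd y_i=0,\quad \dd z_h=\int_MhP\Big),
\]
where $h$ runs over a homogeneous basis of $H^*(M)$ containing $1$, and $|z_h|=|h|+1$. If $c_1c_2=c_3$, this model is minimal. Otherwise the minimal model is obtained by omitting $z_1$ and $x$ and substituting
\begin{equation}\label{eta}
x=-\int_M\big(c_1^2+c_2\big)\theta^2\Big/\int_M(c_1c_2-c_3)
\end{equation}
in the remaining differentials.
\end{Theorem}

\begin{proof}
The relations of $R$ are the coordinates of the equations
\[
C_3=\mathsf e,\qquad C_1^2-2C_2=p_1,\qquad C_2^2-2C_1C_3=0.
\]
The first two eliminate the generators $x_{3,a}$ and $x_{2,a}$, and the third then reads $4\Psi(C_1)=0$. After rescaling the generators $x_{1,a}$ we have $C_1=c_1+2(x+\theta)$, and $\Psi(C_1)=P$ by~\eqref{taylor}. Hence $R=S/I$.

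By Poincar\'e duality the elements $\int_MhP$ generate $I$. By Lemma~\ref{reduce}, the displayed algebra has minimal model $\K(R)\otimes(\Lambda N',0)$ for some $N'$. The only linear term in its differential is $(\int_Mq_3)x$, in $\dd z_1$. So it is minimal if $q_3=0$, and otherwise we obtain its minimal model by dividing by $(z_1,\dd z_1)$, which amounts to~\eqref{eta}.

Finally, $D=A[u]/(u+c_2,\,c_1u+c_3)=A/(q_3)$. In degree $k$, the minimal algebra just described has $\dim D^{4+k}$ generators among $x$ and the $y_i$. Since $b_{k-1}=b_{7-k}$, it has $\dim D^{7-k}$ generators among the $z_h$. Comparing with~\eqref{ranks} gives $N'\cong N$.
\end{proof}

By~\eqref{parts} and the definition of $\ell$,
\begin{equation}\label{mody}
R/(y_1,\dots,y_b)=\Q[x]/\big(x^{\ell+1}\big).
\end{equation}
The Koszul algebra of this ring is a model of $\CP^\ell$. Let $n_k=b_{k-1}$ for $k\neq2\ell+1$, and let $n_{2\ell+1}=b_{2\ell}-1$. Counting generators in Theorem~\ref{six} shows that if $R\cong\Lambda(y_1,\dots,y_b)\otimes\Q[x]/(x^{\ell+1})$, then
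\begin{equation}\label{product}
J(M)\simeq_\Q\CP^\ell\times\big(S^1\big)^{b_1}\times\prod_{k=1}^7K(\Q,k)^{n_k}.
\end{equation}
In particular, we have the following.

\begin{Corollary}\label{b1zero}
If $b_1(M)=0$, then every component $J(M)$ is formal and satisfies~\eqref{product}. Two components over such six-manifolds are rationally homotopy equivalent if and only if they have the same $\ell$, $b_2$ and $b_3$.
\end{Corollary}

\begin{proof}
The first statement follows from~\eqref{mody}. The numbers $b_2$ and $b_3$ are the ranks of $\pi_3$ and $\pi_4$, and $\ell$ is the greatest length of a nonzero product of classes in $H^2(J(M))$.
\end{proof}

By Example~\ref{CE}, the formality statement fails in every higher even dimension. In the examples below we use that every integral lift of $w_2$ on an oriented six-manifold is the first Chern class of an almost complex structure; see~\cite[Section~5]{GM22}.

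\begin{Example}\leavevmode
\begin{enumerate}
\item The product complex structure on $K3\times\CP^1$ has $\int c_1c_2=\int c_3=48$ and $q_2\neq0$. Here $\ell=1$ and $J(M)\simeq_\Q S^1\times S^2\times(S^3)^{22}\times(S^5)^{23}\times S^7$.
\item On $(S^2\times S^4)\#2(S^3\times S^3)$ we always have $q_2=q_3=0$. The components with $c_1\neq0$ have $\ell=2$, and the one with $c_1=0$ has $\ell=3$.
\end{enumerate}
\end{Example}

When $b_1>0$, no finite list of this kind is possible.

\begin{Example}\label{infinite}
Let $M=\Sigma\times\Sigma\times S^2$, where $\Sigma$ has genus three, and let $s_1,s_2,s_3\in A^2$ be the orientation classes of the factors. \emph{The components with $c_1=2(s_1+s_2+ks_3)$, for $k\geq2$, have pairwise distinct rational homotopy types.}

Since $p_1=0$ and $\int_M\mathsf e=32$, we have $q_2=12(s_1s_2+ks_1s_3+ks_2s_3)$ and $\int_Mq_3=24k-32\neq0$. The span $U=H^1(J(M))$ of the $y_i$ splits as $U_1\oplus U_2$ according to the two copies of $\Sigma$. Correspondingly $\theta=\theta_1+\theta_2$, and $\theta_i^2=2s_i\omega_i$ with $\omega_i\in\Lambda^2U_i$ of rank six. Then~\eqref{eta} and~\eqref{parts} give
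\[
x=-\tfrac{3k}{3k-4}(\omega_1+\omega_2),\qquad P_5=24k\,s_3\big(s_2\theta_1(x+\omega_2)+s_1\theta_2(x+\omega_1)\big).
\]
So the kernel of the cup product $\Lambda^3U\to H^3(J(M))$ is
\[
E=U_1\Omega_1+U_2\Omega_2,\qquad \Omega_1=3k\omega_1+4\omega_2,\qquad \Omega_2=4\omega_1+3k\omega_2.
\]
We claim that $E$ determines the unordered pair of lines $\Q\Omega_1$, $\Q\Omega_2$. Both $\Omega_i$ have rank $12$, so multiplication by either is injective on $\Lambda^{\leq3}U$. Suppose that $0\neq v\Omega=v_1\Omega_1+v_2\Omega_2$, with $v\in U$, $\Omega\in\Lambda^2U$ and $v_i\in U_i$. If both $v_i$ were nonzero, multiplying by $vv_2$ would give $v=\lambda_1v_1+\lambda_2v_2$ for some scalars $\lambda_i$. Multiplying by $v$ would then give $v_1v_2(\lambda_1\Omega_2-\lambda_2\Omega_1)=0$, which is impossible because the last factor has rank at least six. So exactly one $v_i$ is nonzero, and multiplying by $v$ shows that $v\in\Q v_i$.

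Thus $U_1\cup U_2$ consists of zero and the vectors dividing a nonzero element of $E$. Moreover, if $U_i\Omega\subset E$, then each nonzero $v\in U_i$ satisfies $v(\Omega-\lambda_v\Omega_i)=0$ for some scalar $\lambda_v$. The forms $\Omega-\lambda_v\Omega_i$ have rank at most two, so $\lambda_v$ does not depend on $v$. A two-form annihilated by all of $U_i$ is zero, so $\Omega\in\Q\Omega_i$. This proves the claim.

Regard the $\Omega_i$ as isomorphisms $U^*\to U$. The eigenvalues of $\Omega_1\Omega_2^{-1}$ are $3k/4$ and $4/(3k)$. Their ratio $(3k/4)^2$ is therefore a rational homotopy invariant up to inversion, and it determines $k\geq2$.
\end{Example}

\section{Formal components on six-manifolds}

We now decide when the algebra $R=S/I$ of the previous section is a complete intersection. For a subspace $V\subset A^1$, write $V^j\subset A^j$ for the span of the $j$-fold products of elements of $V$, with $V^0=\Q$.

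\begin{Theorem}\label{formal}
Let $M$ be a closed almost complex six-manifold. The following are equivalent.
\begin{enumerate}
\item[$(i)$] The space $J(M)$ is formal.
\item[$(ii)$] The space $J(M)$ has the rational product decomposition~\eqref{product}.
\item[$(iii)$] There are a basis $a_1,\dots,a_b$ of $H^1(M)$ and an integer $0\leq r\leq b/2$ such that the class $\gamma=c_1-\sum_{i=1}^ra_{2i-1}a_{2i}$ and the span $V$ of $a_{2r+1},\dots,a_b$ satisfy
\[
q_i(\gamma)\cdot V^j=0\qquad\text{for all $0\leq i\leq3$ and $j\geq0$ with $i+j\geq4-\ell-r$.}
\]
\end{enumerate}
\end{Theorem}

The first step is to show that a complete intersection has a single relation, which is a power of a polynomial of degree one in $x$. We write $\Lambda(y)$ for $\Lambda(y_1,\dots,y_b)$.

\begin{Lemma}\label{power}
The algebra $R$ is a complete intersection if and only if $(x-\eta)^{\ell+1}$ divides $P$ in $A\otimes S$ for some $\eta\in\Lambda^2(y)$. In that case $I=\big((x-\eta)^{\ell+1}\big)$.
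\end{Lemma}

\begin{proof}
If $(x-\eta)^{\ell+1}$ divides $P$, then $I\subset((x-\eta)^{\ell+1})$. Equality holds because, by~\eqref{mody}, $I$ is nonzero in degree $2\ell+2$. Taking $x-\eta$ as a new generator shows that $R$ is a complete intersection.

Suppose conversely that $R$ is a complete intersection. If $\ell=0$, then $P_6$ gives an element $x-\eta$ of $I$, and $R$ is the quotient of $\Lambda(y)$ by decomposable elements. As $\Lambda(y)$ has no non-zero-divisors of positive degree, $I=(x-\eta)$.

If $\ell\geq1$, then $0\neq I\subset\m^2$, so $I$ is generated by a nonempty regular sequence in $S$. Its first member $f$ lies outside the nilpotent ideal $(y_1,\dots,y_b)$, and being homogeneous it can be scaled to be monic in $x$. Then $S/(f)$ is finite-dimensional, so the sequence has no second member. Hence $I=(f)$, and $f$ has degree $\ell+1$ in $x$ by~\eqref{mody}. Each $P_j$ is a multiple of $f$, and we compare coefficients in~\eqref{parts}.

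If $\ell=3$, then $f=P_0=x^4$.

If $\ell=2$, then $P_2=q_1f$ with $q_1\neq0$, so $f=x^3+vx^2$ for some $v\in\Lambda^2(y)$. From $P_1$ we get $x^3y_i\in I$, and hence $vy_ix^2\in I$. A nonzero multiple of $f$ has degree at least three in $x$, so $vy_i=0$ for all $i$. Therefore $v^2=0$ and $f=(x+v/3)^3$.

If $\ell=1$, write $f=x^2+vx+w$ with $v,w\in\Lambda(y)$. Then $P_4=q_2f$ and $P_3=3q_1\theta f$, which give
\[
3q_1\theta^2=q_2v,\qquad \theta^4=q_2w,\qquad 4\theta^3=3q_1\theta v.
\]
Hence $4q_2w=4\theta^4=3q_1\theta^2v=q_2v^2$ in $A^4\otimes\Lambda^4(y)$. Since $q_2\neq0$, we get $4w=v^2$ and $f=(x+v/2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
By Theorem~\ref{general} and Lemma~\ref{power}, $(i)$ holds if and only if some $(x-\eta)^{\ell+1}$ divides $P$. In that case $R\cong\Lambda(y)\otimes\Q[x]/(x^{\ell+1})$, which gives~$(ii)$. A product of formal spaces is formal, so $(ii)$ implies~$(i)$.

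It remains to compare the divisibility condition with~$(iii)$. The element $\theta$ is unchanged if we change the basis $y_i$ and make the contragredient change of the $a_i$. By such a change, any $\eta\in\Lambda^2(y)$ can be brought to the form
\[
\eta=2\sum_{i=1}^ry_{2i-1}y_{2i}.
\]
Conversely, every basis of $A^1$ and every $r\leq b/2$ define an $\eta$ in this way. It thus suffices to show that, for this $\eta$, divisibility is equivalent to the vanishing conditions in~$(iii)$.

We complete the square. For $i\leq r$ put
\[
y'_{2i-1}=y_{2i-1}+\tfrac12a_{2i},\qquad y'_{2i}=y_{2i}-\tfrac12a_{2i-1},
\]
and let
\[
x'=x-\eta,\qquad \eta'=2\sum_{i=1}^ry'_{2i-1}y'_{2i},\qquad \theta'=\sum_{i>2r}a_iy_i.
\]
The elements $x'$, $y'_1,\dots,y'_{2r}$, $y_{2r+1},\dots,y_b$ generate $A\otimes S$ freely over $A$. We have
\[
2y'_{2i-1}y'_{2i}=2y_{2i-1}y_{2i}+a_{2i-1}y_{2i-1}+a_{2i}y_{2i}+\tfrac12a_{2i-1}a_{2i},
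\]
and so $c_1+2(x+\theta)=\gamma+2(x'+\eta'+\theta')$. Applying $\Psi$ and using~\eqref{taylor}, we obtain
\[
P=\sum_{\substack{i+j+s+t=4\\ i\leq3}}\frac{(4-i)!}{j!\,s!\,t!}\;q_i(\gamma)\,(\theta')^j(\eta')^s(x')^t.
\]
The elements $\theta'$, $\eta'$ and $x'$ involve three disjoint sets of generators, and distinct summands have distinct multidegrees in these sets. A summand vanishes if and only if $s>r$ or $q_i(\gamma)V^j=0$. Now $(x')^{\ell+1}$ divides $P$ exactly when all summands with $t\leq\ell$ vanish, that is, when $q_i(\gamma)V^j=0$ for $4-\ell-r\leq i+j\leq4$. The conditions with $i+j>4$ follow from those with $i+j=4$.
\end{proof}

\begin{Corollary}\label{b1three}
If $b_1(M)\leq3$ and $\int_Mc_1c_2-c_3\neq0$, then
\[
J(M)\simeq_\Q\big(S^1\big)^{b_1}\times\prod_{k=2}^7K(\Q,k)^{b_{k-1}}.
\]
\end{Corollary}

\begin{proof}
Let $\eta$ be the right side of~\eqref{eta}. By Lemma~\ref{power} it suffices to check that $P$ vanishes at $x=\eta$. This holds for $P_6$ by construction, and for $P_0,\dots,P_4$ because $\Lambda^{\geq4}(y)=0$. Since $b_1\leq3$ we have $a_i\theta^3=0$, so $\int_Ma_iP_5=2\eta\int_Ma_iq_2\theta$. By~\eqref{eta} this is a scalar multiple of $\eta\,\partial\eta/\partial y_i=\frac12\partial(\eta^2)/\partial y_i=0$. By Poincar\'e duality, $P_5$ vanishes as well.
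\end{proof}

The first two examples below show that the bounds on $b_1$ in Corollaries~\ref{b1zero} and~\ref{b1three} are optimal.

\begin{Example}\leavevmode
\begin{enumerate}
\item For $S^1\times S^5$ we have $b_1=1$ and $R=\Lambda(x,y)/(x^4,x^3y)$. There is a minimal relation of odd degree, so $J(M)$ is not formal.
\item On $(T^4\times S^2)\#(S^3\times S^3)$ take $c_1=0$. Then $b_1=4$, $q_1=q_2=0$ and $\int_Mq_3=2$. We find $R=\Lambda(y_1,\dots,y_4)/(y_1y_2y_3y_4)$, so $J(M)$ is not formal.
\item On $T^6$ we have $p_1=\mathsf e=0$, so $\ell=0$ if and only if $c_1^3\neq0$. In Theorem~\ref{formal}$(iii)$ we have $V^j\neq0$ for $j\leq6-2r$. The conditions with $i=0$ therefore force $4-\ell-r>6-2r$, that is, $r=3$ and $\ell=0$. Conversely, if $c_1^3\neq0$, then a symplectic basis for $c_1$ gives $\gamma=0$ and $V=0$, and all the conditions hold. Thus $J(T^6)$ is formal if and only if $c_1^3\neq0$.
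\end{enumerate}
\end{Example}

\begin{Remark}
In dimensions eight and above, Theorem~\ref{general} reduces the formality of a given component to a finite computation with the presentation of $R$. We do not have a closed form for the outcome comparable to Theorem~\ref{formal}$(iii)$. The proof of Lemma~\ref{power} relies on there being only one generator of even degree.
\end{Remark}

\end{document}
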